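# ANALYTIC MOMENTS OF DEFINITE SPIN IN INELASTIC LEPTON–HADRON SCATTERING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all moments of a structure function whose analyticity in the cut $Q^2$ plane follows from the Jost–Lehmann representation. The Bjorken and Nachtmann moments are not among them, and we find their exact analyticity domain. The variable of Solovtsov and Shirkov is shown to be the extremal member of an explicit family, which exhausts the analytic variables with $1/\zeta^2$ linear in $\nu^2$.

The moments in that variable mix operators of different spins at order $M^2/Q^2$. We construct an elementary scaling variable that removes this defect. Its moments have a Källén–Lehmann representation and agree with the Nachtmann moments up to a relative correction $(n+\pi Q/M)e^{-\pi Q/2M}$. The variable is the unique optimal one in a natural class, and no analytic moment can be more than exponentially accurate.

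## 1. Introduction

The analytic approach to quantum chromodynamics [1–3] removes the ghost singularities of renormalization group expressions by imposing analyticity in the $Q^2$ plane cut along the negative semi-axis. For two-point functions, this property is guaranteed by the Källén–Lehmann representation. For moments of structure functions, it has to be derived.

Solovtsov and Shirkov gave such a derivation in Sec. 4 of [1], the part of that paper which is not a review. Starting from the Jost–Lehmann representation [4,5], they proved the required analyticity for the moments in the variable

$$s=x\sqrt{\frac{Q^2+4M^2}{Q^2+4M^2x^2}}\tag{1.1}$$

(see also [3] and the related moments in [6]). Here $x$ is the Bjorken variable and $M$ is the target mass. They also asserted, without proof, that no other variable has this property.

The $s$-moments require a nonstandard operator basis. Operators of definite spin, which have definite anomalous dimensions, are selected instead by the Nachtmann variable [7]

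$$\xi=\frac{2x}{1+\sqrt{1+4M^2x^2/Q^2}},\tag{1.2}$$

which remains the standard tool for treating the target mass [8]. We know of no moments that combine the two advantages.

Other results on $Q^2$-analyticity use additional input. Wetzel [9] proved it for the Bjorken moments from the Deser–Gilbert–Sudarshan (DGS) representation [10]. That representation holds in perturbation theory [11] but is not a consequence of causality and spectrality [12]. The analyses in [13] likewise rely on the DGS representation or on Feynman graphs. For vertex functions, it has long been known that general principles allow complex singularities [14].

We work under the same hypotheses as [1]. Our main result concerns the variable

$$\eta=\frac{2x}{\coth\dfrac{\pi Q}{4Mx}+\sqrt{1+\dfrac{4M^2x^2}{Q^2}}},\tag{1.3}$$

which has the following *properties*:

– *its moments have a Källén–Lehmann representation, for complex as well as integer orders;*

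– *their weight is positive, and they coincide with the Nachtmann moments to all orders in $1/Q^2$, with an explicit error bound at every $Q>0$;*

– *it is the unique closest variable to $\xi$ in the class described in Sec. 4.3.*

The paper has three parts. In the first (Sec. 2), we obtain a necessary and sufficient condition for an arbitrary moment to be analytic. In the second (Sec. 3), we examine the variables $x$, $\xi$, and $s$ and settle the uniqueness question. In the third (Sec. 4), we establish the properties of $\eta$.

## 2. General moments and analyticity

In this section, we write an arbitrary moment in terms of the Jost–Lehmann weight and find when it is analytic.

### 2.1. The Jost–Lehmann representation

Let $W(\nu,Q^2)$, with $\nu=P\cdot q$ and $x=Q^2/2\nu$, satisfy the five conditions listed in [1]: covariance, spectrality, reality, antisymmetry, and causality. These conditions are equivalent [4,5] to the rest-frame representation

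$$W=\varepsilon(q_0)\int d{\bf u}\,d\lambda^2\,\delta\big[q_0^2-(M{\bf u}-{\bf q})^2-\lambda^2\big]\,\psi({\bf u},\lambda^2).\tag{2.1}$$

Here $\psi$ is a real tempered distribution, radial in $\bf u$ and supported in

$$\rho=|{\bf u}|\le1,\qquad \lambda\ge M\big(1-\sqrt{1-\rho^2}\big).\tag{2.2}$$

We write $z=Q^2$ and let $D$ be the $z$ plane cut along $(-\infty,0]$, so that ${\rm Re}\,Q>0$ in $D$. We use the variables

$$\kappa=2\sqrt{\nu^2+M^2z},\qquad \omega=\frac{\kappa}{Q},\qquad r=\frac Qx=\sqrt{\omega^2-4M^2},\qquad y=\frac Q\omega .$$

The physical region is $z>0$, $\kappa\ge\kappa_0=\sqrt{z(z+4M^2)}$. In this notation, $s=\kappa_0/\kappa$ and $\xi=2Q/(\omega+r)$.

We put $\sigma=\lambda^2+M^2\rho^2$, $a=1/\rho$, and $b=\sigma/\rho$. Averaging (2.1) over the directions of $\bf u$ gives, for $z,\nu>0$,

$$V\equiv\kappa W=\int d{\bf u}\,d\sigma\,\frac{\psi}{2\rho}\,\theta(\kappa-az-b).\tag{2.3}$$

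Conditions (2.2) become

$$(a,b)\in S=\big\{a\ge1,\ \ b\ge2M^2\big(a-\sqrt{a^2-1}\big)\big\}.$$

The minimum of $az+b$ over $S$ is $\kappa_0(z)$. The lines $\kappa=az+b$ with $(a,b)$ in the interior $S^\circ$ therefore sweep out the interior of the physical region. The set $S^\circ$ is convex, contains the quadrant $a>1$, $b>2M^2$, and is mapped into itself by dilations with factors $t\ge1$.

Every finite real measure $\mu$ on $S$ gives an admissible structure function

$$V=\int d\mu(a,b)\,\theta(\kappa-az-b).\tag{2.4}$$

If $\mu\ge0$, then $W\ge0$ in the physical region. Bjorken scaling also holds: $2\nu W\to\mu\{a<1/x\}$ at the continuity points of the limit.

A general moment is defined by a continuous kernel $k(z,\kappa)$ that is integrable in $\kappa$, locally uniformly in $z$. From (2.4),

$$\mathfrak M(z)=\int_{\kappa_0}^\infty d\kappa\,kV=\int d\mu\;G(z,az+b),\qquad G(z,\kappa)=\int_\kappa^\infty d\kappa'\,k(z,\kappa').\tag{2.5}$$

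In particular, a scaling variable $\zeta$ that decreases to zero as $\kappa\to\infty$ gives the moments

$$\frac1z\int d\zeta\,\zeta^{n-1}V,\qquad G=\frac{\zeta^n}{nz}.\tag{2.6}$$

For $\zeta=y$, these are the analytic moments ${\cal M}_n$ of [1]. For $\zeta=\xi$, they are the Nachtmann moments $N_n=\int_0^1dx\,x^{-2}\xi^nW$. The Bjorken moments $M_n=\int_0^1dx\,x^{n-2}W$ correspond to

$$G=Q^{n-2}\int_\omega^\infty d\omega'\,(\omega'^2-4M^2)^{-(n+1)/2}.\tag{2.7}$$

### 2.2. The Källén–Lehmann representation

We first give a sufficient condition that covers arbitrary distributions $\psi$. Let $n'={\rm Re}\,n$, and suppose that

$$G=Q^{n-2}F(\omega),\qquad F\ \text{is holomorphic and}\ |F|\le C|\omega|^{-n'}\ \text{for}\ {\rm Re}\,\omega>0 .\tag{2.8}$$

On a line $\kappa=az+b$, we have $\omega=aQ+b/Q$. With $\delta=\cos\arg Q$, this gives

$${\rm Re}\,\omega=\delta\,\frac{|z|+\sigma}{\rho|Q|}\ \ge\ \delta|\omega|.\tag{2.9}$$

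The Cauchy inequalities then yield $|(\omega\partial_\omega)^jF|\le C_j\delta^{-j}|\omega|^{-n'}$.

In the variables $({\bf u},\sigma)$, the set (2.2) is closed and convex with nonempty interior. By the structure theorem for distributions with regular support [15], $\psi$ is a finite sum of derivatives of order at most $L$ of measures supported in this set, each of which integrates $(1+\sigma)^{-L}$. We call $L$ the order of $\psi$.

The moment is the value of $\psi$ on the function $\phi=G/2\rho$. Acting on $F$, we have $\rho\partial_\rho=-\omega\partial_\omega$ and $\partial_\sigma=(z+\sigma)^{-1}\omega\partial_\omega$. Hence all derivatives of $\phi$ up to order $L$ are bounded by

$$C\,\rho^{\,n'-1-L}\,\delta^{-n'-2L}\,(1+|z|^{-1})^L\,\frac{|z|^{n'-1}}{(|z|+\sigma)^{n'}}.$$

For $n'>L+1$, these derivatives are continuous at ${\bf u}=0$ and integrable against the measures. The same bound justifies removing a smooth cutoff at large $\kappa$ in (2.5). The moment is therefore holomorphic in $D$, and

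$$|\mathfrak M(z)|\le C\,\delta^{-n'-2L}\big(|z|+|z|^{-1}\big)^{L+1}.\tag{2.10}$$

Since $2\delta|z|$ is at least the distance from $z$ to the cut, the growth is polynomial both at infinity and toward the cut. Such a function is the Cauchy integral of its tempered discontinuity, with finitely many subtractions [15]. This is what we mean by a Källén–Lehmann representation.

Thus, *under condition (2.8), the moment has a Källén–Lehmann representation for every $\psi$ of order $L$ and every ${\rm Re}\,n>L+1$.* For finite measures (2.4), the condition ${\rm Re}\,n>0$ suffices. The case $F=\omega^{-n}/n$ is the result of [1].

### 2.3. The analyticity criterion

We call a kernel *analytic* if the moment (2.5) continues holomorphically to $D$ for every finite measure with compact support in $S^\circ$. Let

$$\Omega=\{(z,az+b):\ z\in D,\ (a,b)\in S^\circ\}\subset\mathbb C^2 .$$

This set consists of the interior of the physical region and two connected open wedges $\Omega^\pm$, in which $\pm{\rm Im}\,z>0$. The criterion is as follows.

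*A kernel is analytic if and only if $G$ continues from the interior of the physical region to a holomorphic function of two variables in a neighborhood of $\Omega$.*

Sufficiency is immediate from (2.5). Necessity is a problem of holomorphic extension along a family of lines, of the kind met in integral geometry [16].

Taking point measures, we see that $G(z,az+b)$ continues to a function $g(a,b,z)$ holomorphic in $z\in D$. For a compact set $K\subset S^\circ$, consider the linear map $\mu\mapsto\mathfrak M$ from measures on $K$ to holomorphic functions on $D$. Its graph is closed, because the value at each $z>0$ depends continuously on $\mu$. The map is therefore continuous, and $g$ is locally bounded. By the Vitali theorem, $g$ is jointly continuous.

For $z>0$, the function $g$ depends on $a$ and $b$ only through $az+b$. Hence

$$\int da\,db\;g(a,b,z)\,(\partial_a-z\partial_b)\varphi(a,b)=0\tag{2.11}$$

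for every test function $\varphi$ on $S^\circ$. The left-hand side is holomorphic in $z$, so (2.11) holds throughout $D$.

For nonreal $z$, the quantity $\kappa=az+b$ is a complex coordinate in the $(a,b)$ plane, and

$$\partial_a-z\partial_b=(\bar z-z)\,\partial_{\bar\kappa}.$$

Equation (2.11) is then the Cauchy–Riemann equation. By the Weyl lemma, $g=\widetilde G(z,\kappa)$, where $\widetilde G$ is continuous on $\Omega^\pm$ and holomorphic in $\kappa$.

For fixed $(a,b)$ and small real $w$, the function $\widetilde G(z,az+b+w)=g(a,b+w,z)$ is holomorphic in $z$. Its integrals over small closed contours in $z$ are holomorphic in $w$, so they also vanish for complex $w$. By the Morera and Osgood theorems, $\widetilde G$ is holomorphic on $\Omega^\pm$.

It remains to cross the real region. Take an interior physical point on the line $(a_0,b_0)\in S^\circ$. Near this point, consider the two opposite wedges in which ${\rm Im}\,\kappa/{\rm Im}\,z$ is close to $a_0$. There $(a,b)$ stays in a compact subset of $S^\circ$, so $\widetilde G$ has the continuous boundary value $G$ from both sides.

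Bogoliubov's edge-of-the-wedge theorem [15] now continues $G$ to a ball centered at the point. Any line that meets this ball does so in a disk centered on the real $z$ axis. On that disk, the continuation equals $g$ by the identity theorem. The local continuations therefore agree with $\widetilde G$ and with each other, which proves the criterion.

## 3. Analytic properties of the known moments

In this section, we find where the standard moments are analytic and in what sense the variable $s$ is distinguished.

### 3.1. The Bjorken and Nachtmann moments

Let $n>0$. For both $M_n$ and $N_n$, we have $G=Q^{n-2}F(\omega)$, where, respectively,

$$F'=-r^{-n-1},\qquad F'=-\frac1r\Big(\frac2{\omega+r}\Big)^n.\tag{3.1}$$

In both cases, $F$ is holomorphic in the right half-plane cut along $(0,2M]$, and $F=O(|\omega|^{-n})$ at infinity.

On a line, $\omega=(Q+\sigma/Q)/\rho$. For real $Q$, this exceeds $2M$. For nonreal $Q$, it lies in $(0,2M]$ exactly when $|Q|^2=\sigma$ and ${\rm Re}\,Q\le M\rho$. These two arcs begin at the points $Q=M\rho\pm i\lambda$, where $\omega=2M$. They are contained in the set

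$$E=\big\{M\rho\pm i\lambda:\ 0<\rho\le1,\ \lambda\ge M(1-\sqrt{1-\rho^2})\big\}.$$

Let $\Delta$ be the complement of $E$ in the half-plane ${\rm Re}\,Q>0$. In terms of $Q^2=|Q^2|e^{i\vartheta}$, it is bounded by a cardioid and a parabola:

$$\Delta:\qquad |Q^2|>\begin{cases}2M^2(1-\cos\vartheta),&|\vartheta|\le\pi/2,\\[2pt] \dfrac{2M^2}{1+\cos\vartheta},&\pi/2\le|\vartheta|<\pi.\end{cases}\tag{3.2}$$

For $Q$ in a compact subset of $\Delta$, the values of $\omega$ stay at a positive distance from $[0,2M]$, uniformly over $S$. The estimates of Sec. 2.2 then apply locally in $Q$, and both moments are holomorphic in $\Delta$.

This domain cannot be enlarged. Each point $Q_1\in E$ has the form $M\rho\pm i\lambda$ for some point of $S$. For the unit mass at that point, $\omega(Q_1)=2M$ and $\partial_Q\omega(Q_1)\ne0$. By (3.1), the derivative $\partial_Q(Q^{2-n}\mathfrak M)$ is unbounded as $Q\to Q_1$.

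All boundary points can be made singular at once. The finite positive measures on $S$ form a complete metric space in the variation norm. Fix a disk $B$ centered at a boundary point $Q_1\in E$ of $\Delta$, and fix a constant $C$. The measures for which

$$|\partial_Q(Q^{2-n}\mathfrak M)|\le C\quad\text{in }B\cap\Delta$$

form a closed set. This set has no interior, since adding an arbitrarily small multiple of the point mass just described violates the inequality. We apply the Baire theorem to countably many disks, constants, and orders $n$.

Thus, *the exact analyticity domain that the five conditions imply for the Bjorken and Nachtmann moments is (3.2). There are nonnegative structure functions with Bjorken scaling for which its boundary is a natural boundary of every $M_n$ and $N_n$, $n=1,2,\dots$* In view of [9], these functions have no DGS representation.

### 3.2. Variables preserving the dispersion relation

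It was noted in [1] that the dispersion relation in $\nu$ has the same form in the variables $x$ and $s$. This happens whenever $1/\zeta^2$ is a linear function of $\nu^2$, that is,

$$\zeta^2\propto\frac1{\kappa^2-p(z)},\qquad p(z)<\kappa_0^2(z).$$

The moment $\int d\zeta\,\zeta^{n-2}W$, with an arbitrary normalization, then has the kernel

$$k=c(z)\,[\kappa^2-p(z)]^{-(n+1)/2}.\tag{3.3}$$

The variables $x$ and $s$ correspond to $p=4M^2z$ and $p=0$. We assume only that $p$ and $c>0$ are real and continuous for $z>0$. We show that *if (3.3) is analytic for a single $n>0$, then*

$$p(z)=\alpha z^2-4(m^2-M^2)z,\qquad 0\le\alpha\le1,\quad m\ge M.\tag{3.4}$$

We first continue $p$ into $D$. By Sec. 2.3, the kernel $k=-\partial_\kappa G$ is holomorphic near $\Omega$. In the physical region, it satisfies

$$(\kappa^2-p)\,\partial_\kappa k+(n+1)\kappa k=0.$$

Solving this equation for $p$ along one line continues $p$ meromorphically to $D$. The equation then holds along every line.

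Suppose that $\kappa^2=p(z)$ at a point of $\Omega^\pm$. For all nearby $z$, the equation $\kappa^2=p(z)$ has a nearby root, at which every nonzero solution $k$ is unbounded. Hence $k$ vanishes on an open set and therefore identically, which is impossible. We conclude that

$$p(z)\ne(az+b)^2,\qquad z\in D,\quad(a,b)\in S^\circ .\tag{3.5}$$

Fix $(a_0,b_0)\in S^\circ$. Applying (3.5) to its dilations, we see that $h=1-p/(a_0z+b_0)^2$ omits the ray $(-\infty,0]$. It therefore has no poles, and $\sqrt h$ maps the right $Q$ half-plane into itself. The Schwarz–Pick lemma gives $|h|\le C(|z|+|z|^{-1})$ for $|\arg z|\le5\pi/6$. In that sector,

$$|p(z)|\le C\big(|z|^3+|z|^{-1}\big).\tag{3.6}$$

We next continue $p$ across the cut. Let $z=-X+iY$ with $0<|Y|\le X/\sqrt3$, and write $p=(w_1+iw_2)^2$ with $w_2/Y\ge0$. Then $w_1+iw_2=az+b$ with $a=w_2/Y$ and $b=w_1+aX$. By (3.5), either $a\le1$ or $b\le2M^2$. In both cases,

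$$|w_2|\le\frac{|Y|}X\big(X+2M^2+|w_1|\big),\qquad {\rm Re}\,p\ge\frac13w_1^2-\frac23(X+2M^2)^2 .\tag{3.7}$$

Near any point of the negative semi-axis, choose $C$ such that ${\rm Re}(p+C)\ge1+w_1^2/3$. The function $1/(p+C)$ has positive real part, and its imaginary part is $O(|Y|)$ by (3.7). It continues across the axis by the reflection principle. By the open mapping theorem, the continuation has no zeros. Thus $p$ is holomorphic for all $z\ne0$, and (3.7) shows that $p\ge0$ for $z<0$.

We now consider the Laurent series $p=\sum c_jz^j$, whose coefficients are real. By (3.6) and (3.7), ${\rm Re}\,p\ge-C(t^3+t^{-1})$ on every circle $|z|=t$. The Fourier coefficients of a nonnegative function are bounded by its mean, so

$$|c_jt^j+c_{-j}t^{-j}|\le2\big[c_0+C(t^3+t^{-1})\big],\qquad j\ge1.$$

Letting $t\to\infty$ and $t\to0$, we find that only the terms with $-1\le j\le3$ remain.

Positivity for $z<0$ gives $c_3\le0$ and $c_{-1}\le0$. If $c_3<0$, then $p(iY)\sim i|c_3|Y^3$ as $Y\to\infty$. If $c_{-1}<0$, then $p(iY)\sim i|c_{-1}|/Y$ as $Y\to0^+$. In either case, $\sqrt{p(iY)}=a\,iY+b$ with $a,b\to\infty$, which contradicts (3.5).

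Hence $p$ is a polynomial of degree at most two. The inequalities $p\ge0$ for $z<0$ and $p<z^2+4M^2z$ for $z>0$ now give $c_0=0$, $c_1\le0$, and $0\le c_2\le1$. This is (3.4).

Conversely, let $p$ be given by (3.4) and let $c$ be holomorphic in $D$. For $(a,b)\in S^\circ$, the quadratic polynomial $(az+b)^2-p(z)$ has positive coefficients and nonnegative discriminant. It has no zeros in $D$, so

$$G(z,az+b)=c(z)\int_b^\infty db'\,\big[(az+b')^2-p(z)\big]^{-(n+1)/2}$$

is holomorphic there, and the kernel is analytic.

Normalizing to $\zeta=1$ at $x=1$, we obtain

$$\zeta^2=x^2\,\frac{(1-\alpha)Q^2+4m^2}{(1-\alpha x^2)Q^2+4m^2x^2}.$$

This variable tends to $x$ in the Bjorken limit only for $\alpha=0$. Thus, *the analytic variables of this type with the correct Bjorken limit are exactly those obtained from (1.1) by replacing $M$ with a mass $m\ge M$.* Among them, $s$ is the closest to $x$. In particular, none of them has a smaller target mass term than $s$.

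## 4. Analytic moments of definite spin

In this section, we leave the family (3.3) and construct analytic moments without kinematic power corrections.

### 4.1. The scaling variable

The only obstruction to analyticity in $\xi=2Q/(\omega+r)$ is the branch point of $r$. We replace $r$ with the even function

$$R=r\coth\ell r,\qquad \ell=\frac\pi{4M}.$$

This is, up to sign, the Weyl function of a constant potential on an interval of length $\ell$. The idea that such a truncation changes a Weyl function by an exponentially small amount comes from inverse spectral theory [17]. The resulting variable is (1.3):

$$\eta=\frac{2Q}{\omega+R}=y\,\frac{2Z_0}{1+Z_0},\qquad Z_0=\frac\omega r\tanh\ell r .\tag{4.1}$$

The partial fraction expansion of the hyperbolic tangent, together with $r^2=\omega^2-4M^2$, gives

$$Z_0(\omega)=\frac{8M}\pi\sum_{j=0}^\infty\frac{\omega}{\omega^2+16M^2j(j+1)}.\tag{4.2}$$

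Our choice of $\ell$ places the lowest pole exactly at $\omega=0$.

Each term in (4.2) has the form $1/(\omega+t/\omega)$ with $t\ge0$. It is holomorphic and has positive real part for ${\rm Re}\,\omega>0$. The same is then true of $Z_0$, and therefore

$$\Big|\frac\eta y-1\Big|<1\qquad\text{for }{\rm Re}\,\omega>0 .\tag{4.3}$$

It follows that $\eta/y$ has a holomorphic logarithm with bounded imaginary part, and that $|\eta/y|<2$. The function

$$F=\frac1n\Big(\frac\eta Q\Big)^n=\frac1n\,\omega^{-n}\Big(\frac\eta y\Big)^n$$

thus satisfies (2.8) for every $n$ with ${\rm Re}\,n>0$.

We define the new moments by (2.6):

$${\cal N}_n(Q^2)=\frac2{Q^2}\int d\eta\;\eta^{\,n-1}\sqrt{\nu^2+M^2Q^2}\;W(\nu,Q^2).\tag{4.4}$$

By Sec. 2.2, *for every structure function (2.1) with a weight of order $L$, and every complex $n$ with ${\rm Re}\,n>L+1$, the moment ${\cal N}_n$ is holomorphic in the cut plane and has a Källén–Lehmann representation.* The uniqueness asserted in [1] therefore holds only in the restricted form of Sec. 3.2.

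### 4.2. Relation to the operator product expansion

For scalar currents, $N_{j+1}$ with even $j$ receives contributions only from operators of spin $j$ [7]. The moments of [1] do not share this property. Substituting $y=\xi/(1+M^2\xi^2/Q^2)$ in (2.6), we find

$${\cal M}_n=N_n-(n+2)\frac{M^2}{Q^2}N_{n+2}+\cdots .\tag{4.5}$$

To compare ${\cal N}_n$ with $N_n$, we use $d\omega=r\,dr/\omega$ and write

$${\cal N}_n=\int_0^1\frac{dx}{x^2}\,\xi^n\chi_n\,W,\qquad \chi_n=\Big(\frac\eta\xi\Big)^{n+1}\frac{r+\omega R'}{r+\omega},\qquad R'=\frac{dR}{dr}.$$

Let $v=2\ell r=\pi Q/(2Mx)$. Since $\omega>r$,

$$1>\frac\eta\xi\ge\frac2{1+\coth(v/2)}=1-e^{-v}.$$

Direct differentiation gives

$$R'=\frac{\sinh v-v}{\cosh v-1}=\frac{1-e^{-2v}-2ve^{-v}}{(1-e^{-v})^2},\qquad 0<R'<1 .$$

Hence $\eta$ is monotonic in $x$ and $0<\chi_n<1$. For real $n\ge2$, the Bernoulli inequality yields

$$\chi_n\ge(1-e^{-v})^{n-1}\big(1-e^{-2v}-2ve^{-v}\big)\ge1-(n+2v)e^{-v}.\tag{4.6}$$

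The function $(n+2v)e^{-v}$ decreases with $v$, and $v\ge\pi Q/2M$ in the physical region.

Thus, *if $W\ge0$ in the physical region, then for every $Q>0$ and every $n\ge2$ for which $N_n$ converges,*

$$\Big[1-\Big(n+\frac{\pi Q}M\Big)e^{-\pi Q/2M}\Big]N_n\ \le\ {\cal N}_n\ \le\ N_n .\tag{4.7}$$

For a function $W$ of variable sign, (4.6) bounds $|{\cal N}_n-N_n|$ by the same exponential factor times the Nachtmann moment of $|W|$.

The power corrections in (4.5) are therefore absent for ${\cal N}_n$ to all orders. Its operator product expansion is the ordinary one, with traceless operators of a single spin.

The construction also applies to $F_2\propto\nu w_2$. With $t=M^2\xi^2/Q^2$, we have

$$\frac1x=\frac{1-t}\xi,\qquad \frac1x\sqrt{1+\frac{4M^2x^2}{Q^2}}=\frac{1+t}\xi .$$

These identities express the standard spin-$n$ Nachtmann moment of $F_2$ [7,8] through $N_{n-1}$, $N_{n+1}$, and $N_{n+3}$ of $w_2$. The coefficients are constants times integer powers of $Q^2$. Replacing each $N$ with $\cal N$ gives the analytic counterpart.

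### 4.3. Optimality

We consider all variables that depend on $\omega$ in the way allowed by (4.3):

$$\zeta=y\,\frac{2Z(\omega)}{1+Z(\omega)}.\tag{4.8}$$

Here $Z$ is holomorphic with ${\rm Re}\,Z>0$ in the right half-plane and is real for real $\omega$. Equivalently, $\zeta/y$ is a holomorphic function of $\omega$, real on the real axis, with $|\zeta/y-1|<1$. The class contains $y$ and $\eta$, and all its members give analytic moments. We show that *$\eta$ is its only member with*

$$\frac\zeta\xi-1=O\big(e^{-\pi Q/2Mx}\big),\qquad \frac Qx\to\infty .\tag{4.9}$$

In particular, no member has a larger exponent.

Since $\xi$ corresponds to $Z=\omega/r$ and $\omega-r\to0$, condition (4.9) implies $Z-Z_0=O(e^{-2\ell\omega})$. Put $w=\omega^2$. The Herglotz representation, together with $Z\to1$, gives

$$f(w)\equiv\frac Z\omega=\int_0^\infty\frac{d\tau(t)}{w+t},\qquad \tau\ge0,\qquad\int_0^\infty\frac{d\tau(t)}{1+t}<\infty .$$

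We also introduce

$$f_0=\frac{\tanh\ell r}r,\qquad A(w)=\frac{\cosh^2\ell r}w .$$

Both $A$ and $Af_0$ are entire in $w$, because $\cosh\ell r$ vanishes at $w=0$. For $t>0$,

$$A(-t)=-\frac{\cos^2\big(\ell\sqrt{t+4M^2}\big)}t\le0,\qquad |A(-t)|\le\frac C{1+t}.$$

We can then write

$$A\,(f-f_0)={\cal E}(w)-\int_0^\infty\frac{|A(-t)|\,d\tau(t)}{w+t},\tag{4.10}$$

where

$${\cal E}(w)=\int_0^\infty d\tau(t)\,\frac{A(w)-A(-t)}{w+t}-A(w)f_0(w)$$

is entire.

To estimate $\cal E$, we split the integral at $t=2|w|+1$. On the first part, the difference quotient is bounded by the maximum of $|A'|$ on the segment from $w$ to $-t$, and the $\tau$-measure is $O(1+|w|)$. On the second part, the quotient is at most $2(|A(w)|+C)/t$. It follows that ${\cal E}(\omega^2)$ is of exponential type in $\omega$ and is polynomially bounded on the imaginary axis.

As $w\to+\infty$, the left-hand side of (4.10) is $O(w^{-3/2})$, so ${\cal E}(\omega^2)$ tends to zero along the real axis. By the Phragmén–Lindelöf theorem in each quadrant, $\cal E$ is a polynomial, and hence it is zero.

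We now multiply (4.10) by $w$ and let $w\to+\infty$. Monotone convergence gives $\int|A(-t)|\,d\tau=0$. The right-hand side of (4.10) therefore vanishes identically, and $Z=Z_0$, as claimed.

Outside the class (4.8), the exponent can be made arbitrarily large. The Laplace transform of the Bessel function $I_1$ gives $\xi$ as the $t_0\to\infty$ limit of

$$\zeta_{t_0}=Q\int_0^{t_0}dt\;e^{-\omega t}\,\frac{I_1(2Mt)}{Mt}.$$

For finite $t_0$, this function is entire in $\omega$. Integration by parts shows that $|\zeta_{t_0}|\le C(t_0)|y|$ in the right half-plane. Its moments of integer order therefore satisfy (2.8), while $\zeta_{t_0}/\xi-1=O(e^{-t_0Q/x})$.

The exponential order itself cannot be improved. Take a point measure $\mu$, and suppose that some function with a Källén–Lehmann representation differs from $N_n$ by $O(e^{-cQ})$ for every $c$. The difference is holomorphic and polynomially bounded for ${\rm Re}\,Q\ge2M$. By the Phragmén–Lindelöf theorem, it vanishes identically. Then $N_n$ is holomorphic in $D$, contrary to Sec. 3.1.

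Thus, *analytic moments can approximate the Nachtmann moments at any fixed exponential rate, but in general not faster than every exponential.*

## 5. Conclusions

We have described all moments that the Jost–Lehmann representation makes analytic in the cut plane: the integrated kernel must be holomorphic near $\Omega$. For the Bjorken and Nachtmann moments, the general conditions give only the domain (3.2), even when positivity and scaling are added. Among the variables with $1/\zeta^2$ linear in $\nu^2$ and the correct Bjorken limit, analyticity leaves one mass parameter $m\ge M$. The variable of [1] is the endpoint $m=M$.

Exact analyticity and exactly definite spin are thus incompatible under these hypotheses, but the conflict is only exponentially small. The moments (4.4) have the analytic properties proved in [1] for the $s$-moments, and they replace the spin mixing of order $M^2/Q^2$ with the bound (4.7). They can be computed from data at a single value of $Q^2$. They therefore allow the analytic approach to be applied to one tower of operators of given spin at a time.

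All our statements concern the class of functions defined by the five conditions of [1]. We do not claim that the complex singularities of Sec. 3.1 occur in QCD, where further dynamical properties may exclude them. The analyticity of ${\cal N}_n$ holds in either case.
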